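\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\To{\longrightarrow}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cok}{coker}
\newtheorem{Main}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\begin{document}
\title{Segal's theorem fails in every dimension above one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holomorphic maps of large degree from a curve to a rational homogeneous variety approximate the topology of the space of continuous maps. We show that curves are the only smooth projective varieties of positive dimension with this property.

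For instance, the holomorphic maps of any even degree $d\ge4$ from $\PP^2$ to a Lagrangian Grassmannian of rank $\ge2$ form a disconnected space, although they are all homotopic.
\end{abstract}
\maketitle

Let $X$ and $Y$ be connected smooth complex projective varieties. For a homotopy class $\alpha$ of maps $X\to Y$, consider the inclusion
\begin{equation}\label{incl}
\Hol_\alpha(X,Y)\ \subset\ \Map_\alpha(X,Y)
\end{equation}
of holomorphic maps in continuous maps, with the compact-open topology. When $X$ is a curve and $Y=\PP^N$, Segal \cite{Se} proved that \eqref{incl} is a homology isomorphism in a range which grows with the degree of $\alpha$. For curves this has been extended to Grassmannians \cite{Ki} and to all rational homogeneous varieties $G/P$ \cite{BHMM,Hu}.

Segal also raised the question of higher dimensional sources. His theorem is now known for maps between projective spaces \cite{Mo}, for maps from projective spaces to suitable toric varieties \cite{MM}, and for maps from any $X$ to a large enough projective space \cite{Au}. This leaves the problem of whether it holds for the other rational homogeneous targets once $\dim X\ge2$. We show that it does not, already for $H_0$.

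Let $\LG_r$ be the variety of Lagrangian subspaces of $\C^{2r}$ and let $Q^N$ be the smooth quadric of dimension $N$. Thus $\LG_2=Q^3$.

\begin{Main}\label{one}
Fix $r\ge2$. Continuous maps $\PP^2\to\LG_r$ are classified up to homotopy by their degree $d$, which is even. For every even $d\ge4$ the space $\Hol_d(\PP^2,\LG_r)$ is nonempty and disconnected.
\end{Main}

The same thing happens for every source. Write $\cO_Y(1)$ for the ample generator of the Picard group of $Y$.

\begin{Main}\label{two}
Let $X$ have dimension $n\ge2$ and fix a very ample line bundle $H$ on it. Take $Y=Q^{2n-1}$ or, if $n=2$, any $Y=\LG_r$ with $r\ge2$.

Let $M$ be any line bundle such that $M\otimes H^{-2}$ is ample and globally generated. Then there are holomorphic maps $f_0,f_1\colon X\to Y$ with $f_i^*\cO_Y(1)\cong M^2$ which are homotopic, but which lie in different connected components of $\Hol(X,Y)$.
\end{Main}

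In degrees $\le2n$ the rational cohomology of these targets is generated by the hyperplane class. So the only numerical invariant of $f$ is $c_1(f^*\cO_Y(1))$, and Theorem \ref{two} lets it lie as deep in the ample cone as we please. The failure therefore cannot be repaired by asking for a larger degree.

\subsection*{Conical maps}
The extra components can be written down. For $Y=Q^3$, choose $p_1,p_2\in H^0(M)$ and $c\in H^0(M^2)$ with no common zero. Then
\[
[\,c:0:p_1^2:p_1p_2:p_2^2\,]\ \colon\ X\To Q^3=\{xy=z_0z_2-z_1^2\}
\]
has image in the quadric cone $\{y=0\}$. We call such maps, and their translates by automorphisms of $Y$, \emph{conical}. The definition for the other targets is in Section \ref{matrices}.

\begin{Main}\label{three}
For $X$ and $Y$ as in Theorem \ref{two}, the conical maps form an open and closed subset of $\Hol(X,Y)$.
\end{Main}

So no deformation of a conical map can escape from the family of cones, even though $Y$ is homogeneous. These components are large. For $\PP^2\to\LG_r$ the expected dimension $\chi(f^*T_Y)$ is $\frac12d^2+O(d)$, while conical maps depend on $\big(\frac12+\frac r8\big)d^2+O(d)$ parameters.

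\subsection*{Square roots}
The proofs for curves in \cite{Se,BHMM,Hu} study a map through its poles, that is, the preimage of a Schubert variety. We do the same. In our situation the preimage of a general translate of the Schubert variety is a smooth curve $C\subset X$. It comes with a canonical square root $A$ of $f^*\cO_Y(1)|_C$. For $Y=\LG_r$ this is the rank $0$ sheaf obtained by dividing the tautological rank $r$ quotient bundle by $r$ of its sections.

Square roots are discrete. By Kleiman transversality \emph{every} finite holomorphic map has a smooth polar curve, so the question of whether $A$ extends to a square root on $X$ has the same answer throughout any connected family of such maps. Continuous homotopies can pass through singular polar curves, and they lose this information.

To produce maps with both answers we use the classical relation between square roots of line bundles and symmetric determinants; see \cite{Ca,Be}.

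\subsection*{Outlook}
We do not decide whether Segal's theorem holds after the conical components are discarded. Nor do we treat maps from surfaces to ordinary Grassmannians, where the polar curve carries a line bundle with continuous moduli in place of a square root.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Schubert varieties}\label{schubert}
Throughout, $X$ has dimension $n\ge2$ and we are in one of two cases:
\begin{itemize}
\item[(L)] $n=2$, $\ Y=\LG_r$ with $r\ge2$, and $G=Sp_{2r}(\C)$;
\item[(Q)] $n\ge2$, $\ Y=Q^{2n-1}$ and $G=SO_{2n+1}(\C)$. In this case we set $r:=2$.
\end{itemize}
The group $G$ is connected and acts transitively on $Y$.

\begin{Lem}\label{Sigma}
There are a subscheme $\Sigma\subset Y$ cut out by $n-1$ sections of $\cO_Y(1)$, and a Zariski open subset $\Sigma^\circ\subset\Sigma$, such that
\begin{enumerate}
\item[(a)] the sections are transverse along $\Sigma^\circ$,
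\item[(b)] $\Sigma\smallsetminus\Sigma^\circ$ has codimension $n+1$ in $Y$, and
\item[(c)] $\Sigma^\circ$ carries a line bundle $\cA$ with an isomorphism $\cA^2\cong\cO_Y(1)|_{\Sigma^\circ}$.
\end{enumerate}
\end{Lem}

\begin{proof}
\textbf{Case (L).} Write $\C^{2r}=\C^r\oplus\C^r$ with its standard symplectic form and put $\Lambda_\infty=0\oplus\C^r$. Let $\Lambda$ be the tautological subbundle, so that $\cO_Y(1)=\det\Lambda^\vee$. Define $\Sigma$ by the determinant of the first projection $\Lambda\to\cO^r$. Let $\Sigma^\circ$ be the locus where $K:=\Lambda\cap\Lambda_\infty$ is a line.

Any point of $Y$ has a chart by symmetric $r\times r$ matrices in which $K$ is the kernel: write Lagrangians as graphs over $\Lambda_\infty$, using a Lagrangian complementary to both $\Lambda_\infty$ and the given point. The determinant has nonzero derivative at symmetric matrices of corank $1$, and those of corank $\ge2$ have codimension $3$. This gives (a) and (b). On $\Sigma^\circ$ we have the exact sequence
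\[
0\To K\To\Lambda\To\cO^r\To K^\vee\To0.
\]
Hence $\det\Lambda\cong K^2$ and we take $\cA=K^\vee$.

\textbf{Case (Q).} Use coordinates $x_1,\dots,x_{n-1},\,y_1,\dots,y_{n-1}$ and a symmetric $2\times2$ matrix $z$, so that
\begin{equation}\label{quadric}
Y\ =\ \{x_1y_1+\dots+x_{n-1}y_{n-1}=\det z\}\ \subset\ \PP^{2n}.
\end{equation}
Let $\Sigma=\{x=0\}$ and $\Sigma^\circ=\{x=0,\ z\ne0\}$. Then (a) holds because $\{\det z=0\}$ is smooth away from $z=0$. The complement $\Sigma\smallsetminus\Sigma^\circ$ is a $\PP^{n-2}$, which gives (b). On $\Sigma^\circ$ the matrix $z$ has rank $1$. Its image is a line subbundle $K\subset\cO^2$, and $z$ is a nowhere vanishing section of $K^2\otimes\cO_Y(1)$. Again we take $\cA=K^\vee$.
\end{proof}

\section{Square roots}\label{roots}
In this section $f\colon X\to Y$ is a holomorphic map for which
\[
L\ :=\ f^*\cO_Y(1)\quad\text{is ample.}
\]
This depends only on $c_1(L)$, so it is an open and closed condition on $\Hol(X,Y)$.

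Call a smooth map $X\to Y$ \emph{transverse} if it misses $\Sigma\smallsetminus\Sigma^\circ$ and is transverse to $\Sigma^\circ$. Since $X$ is compact, this condition is open in the $C^1$ topology. Similarly
\[
G_f\ :=\ \{g\in G\ :\ gf\text{ is transverse}\}
\]
is Zariski open. Kleiman's theorem \cite{Kl} says that, over $\C$, a general translate of a morphism from a smooth variety to a homogeneous space is transverse to any given smooth locally closed subvariety. Applying it to $\Sigma^\circ$ and to the strata of $\Sigma\smallsetminus\Sigma^\circ$, and using Lemma \ref{Sigma}(b), we find that $G_f$ is nonempty. It is therefore connected.

For $g\in G_f$ we get a smooth curve and a line bundle on it,
\begin{equation}\label{CA}
C:=(gf)^{-1}(\Sigma),\qquad A:=(gf|_C)^*\cA,\qquad A^2\cong L|_C.
\end{equation}
The curve is the transverse zero locus of $n-1$ sections of $L$.

\begin{Lem}\label{restrict}
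\begin{enumerate}
\item[(a)] If $N$ is a line bundle on $X$ with $L\otimes N^{-1}$ ample, then $H^0(X,N)\to H^0(C,N|_C)$ is bijective. In particular $C$ is nonempty and connected.
\item[(b)] The $n-1$ equations of $C$ span $H^0(I_C\otimes L)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The Koszul resolution of $I_C$ has $j$th term a sum of copies of $L^{-j}$, for $1\le j\le n-1$. So $H^i(I_C\otimes N)$ is built from subquotients of sums of the groups $H^{i+j-1}(N\otimes L^{-j})$. For $i\le1$ we have $i+j-1<n$, so these vanish in case (a) by Kodaira vanishing. Taking $N=\cO_X$ gives $H^0(\cO_C)=\C$. For (b) take $N=L$ and $i=0$; then the terms with $j\ge2$ vanish.
\end{proof}

\begin{Def}
The pair $(f,g)$ is \emph{special} if there is a holomorphic line bundle $M$ on $X$ with $M^2\cong L$ and $M|_C\cong A$.
\end{Def}

This is a topological condition. Let $L^\times$ be the complement of the zero section of $L$. A square root of $L$, with a chosen isomorphism from its square to $L$, is the same thing as a double cover of $L^\times$ which is nontrivial on each fibre. This holds in both the continuous and the holomorphic category. Thus $A$ defines a class
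\[
\theta\ \in\ H^1\big(L^\times|_C,\,\Z/2\big),
\]
and we claim that
\begin{equation}\label{top}
(f,g)\text{ is special}\quad\Longleftrightarrow\quad\theta\text{ is restricted from }H^1(L^\times,\Z/2).
\end{equation}
Indeed, an extension of $\theta$ is nontrivial on every fibre, so it defines the required $M$. Conversely, an isomorphism $M|_C\cong A$ respects the two maps to $L|_C$ up to a constant, because $H^0(\cO_C)=\C$. After rescaling it identifies the two double covers.

\begin{Prop}\label{constant}
Whether $(f,g)$ is special is independent of $g\in G_f$, and is a locally constant function of $f\in\Hol(X,Y)$.
\end{Prop}

\begin{proof}
Let $(f',g')$ be close to $(f,g)$. By the Cauchy estimates $g'f'$ is $C^1$-close to $gf$. So the two are joined by a smooth homotopy $F\colon X\times[0,1]\to Y$ through transverse maps.

Put $\mathcal L=F^*\cO_Y(1)$ and $\mathcal C=F^{-1}(\Sigma)$. Then $\mathcal C\to[0,1]$ is a proper submersion, hence a product. The square root $F^*\cA$ gives a class $\Theta\in H^1(\mathcal L^\times|_{\mathcal C},\Z/2)$. Restriction to either end of $[0,1]$ is an isomorphism on both the source and the target of
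\[
H^1(\mathcal L^\times,\Z/2)\To H^1(\mathcal L^\times|_{\mathcal C},\Z/2).
\]
So by \eqref{top}, each of $(f,g)$ and $(f',g')$ is special if and only if $\Theta$ lies in the image of this map.

Being special is therefore locally constant in the pair $(f,g)$. As each $G_f$ is nonempty and connected, both claims follow.
\end{proof}

From now on we simply say that $f$ is special. Since $G$ is connected, this is invariant under translation by $G$.

\section{Symmetric matrices}\label{matrices}
Let $W$ be a rank $2$ bundle on $X$ and put $L=(\det W)^2$. A \emph{datum} for $W$ is a section $(p,q,x_2,\dots,x_{n-1})$ of
\begin{equation}\label{D}
W^{\oplus r}\ \oplus\ S^2W\ \oplus\ L^{\oplus(n-2)}.
\end{equation}
There are no $x_i$ when $n=2$. We think of $p$ as a map $\cO^r\to W$ and of $q$ as a symmetric map $W^\vee\to W$.

A point in a fibre of \eqref{D} is \emph{bad} if $x_2=\dots=x_{n-1}=0$ and there is a nonzero $\xi\in W^\vee$ with $q\xi=0$ and $p^\vee\xi=0$. For each $[\xi]\in\PP^1$ these are $n+r$ independent linear conditions. Hence
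\begin{equation}\label{codim}
\text{the bad points form a closed subvariety of codimension}\ \ge\ n+r-1\ \ge\ n+1.
\end{equation}
A datum is \emph{good} if it is nowhere bad. A good datum defines a map $f\colon X\to Y$ with $f^*\cO_Y(1)\cong L$, as follows.

\medskip\noindent\textbf{Case (L).} Goodness says that $(p,-q)\colon\cO^r\oplus W^\vee\to W$ is onto. Its kernel $\Lambda$ has rank $r$ and determinant $L^{-1}$. The map
\[
\Lambda\To\cO^r\oplus\cO^r,\qquad(u,\xi)\longmapsto(u,\,p^\vee\xi)
\]
is injective on fibres, again by goodness. Its image is Lagrangian because $\langle u,p^\vee\xi'\rangle=\langle q\xi,\xi'\rangle$ is symmetric in $(u,\xi)$ and $(u',\xi')$. This defines $f$. Where $q$ is invertible, $f$ is the graph of the symmetric matrix $p^\vee q^{-1}p$.

\medskip\noindent\textbf{Case (Q).} The adjugate $\adj q$ is a section of $S^2W^\vee\otimes L$. Define sections of $L$ by
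\[
x_1=\det q,\qquad y_1=(\det p)^2,\qquad y_2=\dots=y_{n-1}=0,\qquad z=p^\vee(\adj q)\,p.
\]
Together with $x_2,\dots,x_{n-1}$ they satisfy \eqref{quadric}. Suppose they all vanish at some point. If $q=0$ there, then $\det p=0$ makes the point bad. If $q$ has rank $1$ with kernel $\C\xi$, then $z$ is a nonzero multiple of $p^\vee\xi\otimes p^\vee\xi$, so the point is again bad. Thus a good datum defines $f=[x:y:z]$.

\medskip
Both constructions are pointwise. So they also turn continuous good data, over any topological space, into continuous maps to $Y$.

\begin{Lem}\label{coker}
Fix a good holomorphic datum. Suppose that
\[
C\ :=\ \{\det q=x_2=\dots=x_{n-1}=0\}
\]
is cut out transversally, and that $q$ has rank $1$ along it. Then $f$ is transverse, and for $g=1$ the pair \eqref{CA} is $\big(C,\,\cok q|_C\big)$.
\end{Lem}

\begin{proof}
The equations of $\Sigma$ pull back to those of $C$. In case (L) this is because the complexes $\Lambda\to\cO^r$ and $q\colon W^\vee\to W$ are quasi-isomorphic. In both cases, along $C$ the map $p^\vee$ embeds the line bundle $\ker q$ in $\cO^r$. So $f(C)\subset\Sigma^\circ$, and the image of $\ker q$ is the pullback of the bundle $K$ in the proof of Lemma \ref{Sigma}. Thus $f$ is transverse and $A=(\ker q)^\vee$. This equals $\cok q$ because $q$ is symmetric.
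\end{proof}

\subsection{Conical maps}
Let $M$ be an ample line bundle. Take $p\in H^0(M)^{\oplus r}$ and $x_1,\dots,x_{n-1}\in H^0(M^2)$ with no common zero. Then $(p,0)$, $\ q=\operatorname{diag}(x_1,1)$ and $x_2,\dots,x_{n-1}$ form a good datum for $W=M\oplus\cO_X$. The resulting map is
\begin{equation}\label{conical}
\text{the graph of }\ \frac{p\otimes p}{x_1}\ \text{ in case (L)},\qquad[\,x:0:p\otimes p\,]\ \text{ in case (Q)}.
\end{equation}

\begin{Def}
A map $X\to Y$ is \emph{conical} if it is a $G$-translate of a map \eqref{conical}.
\end{Def}

The next result, together with Proposition \ref{constant}, proves Theorem \ref{three}.

\begin{Prop}\label{classify}
A holomorphic map $f$ with $f^*\cO_Y(1)$ ample is special if and only if it is conical.
\end{Prop}

\begin{proof}
Take $f$ as in \eqref{conical}. The $x_i$ and the products $p_jp_k$ span a basepoint free system $V\subset H^0(M^2)$. Keep $p$ fixed and let $x$ vary in $V^{\oplus(n-1)}$. Having no common zero is a nonempty Zariski open condition, so by Proposition \ref{constant} we may assume that $x$ is general. Lemma \ref{coker} then applies by Bertini's theorem. It gives $A=M|_C$, so $f$ is special.

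Conversely, let $f$ be special. After translating it we may assume that it is transverse. Let $M$ be a square root of $L$ which extends $A$; it is ample. The inclusion $A^\vee=f^*K\subset\cO_C^r$ is an $r$-tuple of sections of $M|_C$ with no common zero. By Lemma \ref{restrict}(a) it extends to $p\in H^0(X,M)^{\oplus r}$.

\textbf{Case (L).} Let $a,b\colon f^*\Lambda\to\cO^r$ be the two projections and put $x_1=\det a$. Away from $C$ the map $f$ is the graph of the symmetric matrix $Z=ba^{-1}$. The matrix $x_1Z=b\,\adj a$ has entries in $H^0(X,L)$. Along $C$ it has rank $1$, with image $f^*K$. So it restricts to a nonzero constant multiple of $p\otimes p$, and we rescale $p$ to make the constant $1$. Lemma \ref{restrict}(b) now gives
\[
Z\ =\ \frac{p\otimes p}{x_1}+Z_0
\]
for a constant symmetric matrix $Z_0$. Translation by $-Z_0$ is an element of $G$, so $f$ is conical.

\textbf{Case (Q).} Write $f=[x:y:z]$. In the same way we find that
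\[
z\ =\ p\otimes p+\sum x_iZ_i
\]
for constant symmetric matrices $Z_i$. The substitution $z\mapsto z-\sum x_iZ_i$ changes $\det z$ by a quadratic form in the ideal $(x_1,\dots,x_{n-1})$. It can therefore be completed, by a linear change of $y$, to a unipotent element of $G$. So we may assume that $z=p\otimes p$, and then $\sum x_iy_i=0$.

By the Koszul complex and the vanishing of $H^j(L^{-j})$ for $0<j<n$, it follows that $y=Bx$ for a constant skew matrix $B$. The substitution $y\mapsto y-Bx$ lies in $G$ and puts $f$ in the form \eqref{conical}.
\end{proof}

\subsection{Maps which are not conical}

\begin{Prop}\label{general}
Let $W=M_1\oplus M_2$, where both $M_i$ are ample and globally generated. Then a general holomorphic datum is good, and its map $f$ is not special.
\end{Prop}

\begin{proof}
The bundle \eqref{D} is globally generated. In each fibre, both the bad locus and the locus $\{q=x_2=\dots=x_{n-1}=0\}$ have codimension $>n$, so a general section avoids them. A general section is also transverse to the smooth locus $\{\operatorname{rank}q=1,\ x_2=\dots=x_{n-1}=0\}$. So Lemma \ref{coker} applies. Write
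\[
q=\begin{pmatrix}q_{11}&q_{12}\\q_{12}&q_{22}\end{pmatrix},\qquad\adj q=\begin{pmatrix}q_{22}&-q_{12}\\-q_{12}&q_{11}\end{pmatrix}.
\]
By Bertini's theorem the divisor of $q_{22}\in H^0(M_2^2)$ is smooth. It is nonempty because $M_2$ is ample.

The surjection $W|_C\to A=\cok q$ has components $a_i\in H^0(C,A\otimes M_i^{-1})$. Along $C$ the adjugate spans the square of $\ker q$. So, under the resulting isomorphism $A^2\cong L|_C$, it is the matrix $(a_ia_j)$. In particular
\begin{equation}\label{square}
q_{22}|_C\ =\ a_1^2.
\end{equation}

Suppose that $A\cong M|_C$ with $M^2\cong L$. Put $N=M\otimes M_1^{-1}$, so that $N^2\cong M_2^2$. Both
\[
L\otimes N^{-1}\cong M\otimes M_1\qquad\text{and}\qquad L\otimes N^{-2}\cong M_1^2
\]
are ample. By Lemma \ref{restrict}(a) for $N$, the section $a_1$ extends to some $\tilde a_1\in H^0(X,N)$. By the same Lemma for $N^2$, equation \eqref{square} shows that $q_{22}$ is a constant multiple of $\tilde a_1^2$ on all of $X$. This contradicts the smoothness of its divisor.
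\end{proof}

\section{Homotopies}\label{homotopies}
It remains to compare the maps of Section \ref{matrices} topologically. We use the following facts, which are recalled in Appendix \ref{groups}:
\begin{equation}\label{pi}
\pi_1(Y)=0,\qquad\pi_2(Y)=\Z,\qquad\pi_i(Y)=0\ \text{ for }2<i<2n-1,\qquad\pi_{2n}(Y)=\Z/2.
\end{equation}
Here $\pi_2(Y)$ is detected by the degree of $\cO_Y(1)$.

By \eqref{codim}, the complement of the bad points in a fibre of \eqref{D} is $2n$-connected. So let $W$ be any rank $2$ complex vector bundle on a CW complex of dimension $\le2n$. Then continuous good data for $W$ exist and extend from any subcomplex, and any two are homotopic through good data. In particular $W$ determines a homotopy class $[f_W]$ of maps to $Y$.

\begin{Prop}\label{homotopic}
Let $M_1,M_2$ be line bundles on $X$ with $c_1(M_2)=0$ in $H^2(X,\Z/2)$. Then
\[
[f_{M_1\oplus M_2}]\ =\ [f_{(M_1\otimes M_2)\oplus\cO}].
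\]
\end{Prop}

\begin{proof}
Let $P$ be the $2n$-skeleton of $\C\PP^\infty\times\C\PP^\infty$, with its two universal line bundles $U_1,U_2$. Let $u_1,u_2$ be their first Chern classes modulo $2$. On the subcomplex $P_0=\C\PP^n\times\{\mathrm{pt}\}$ the bundle $U_2$ is trivial, so
\[
(U_1\otimes U_2)\oplus\cO\qquad\text{and}\qquad U_1\oplus U_2
\]
agree there. Choose good data for these two bundles which agree on $P_0$. They define maps $F_0,F_1\colon P\to Y$ which agree on $P_0$ and which both pull $\cO_Y(1)$ back to $U_1^2\otimes U_2^2$.

All cells of $P$ have even dimension. The two maps have the same degree on the unique $2$-cell outside $P_0$. So by \eqref{pi}, after a homotopy relative to $P_0$, they agree on the union of $P_0$ and the $(2n-2)$-skeleton. Their difference cochain is an element
\[
\delta\ \in\ C^{2n}(P,\Z/2)\ =\ H^{2n}(P,\Z/2).
\]
It vanishes on the top cell of $P_0$. It is therefore a sum of monomials $u_1^iu_2^{n-i}$ with $i<n$, and so is divisible by $u_2$.

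Now classify $(M_1,M_2)$ by a cellular map $\kappa\colon X\to P$. The maps $F_0\kappa$ and $F_1\kappa$ represent the two homotopy classes in the statement. They agree on the $(2n-1)$-skeleton of $X$, and their difference cochain has cohomology class $\kappa^*\delta$. This is zero because $\kappa^*u_2=0$. So they are homotopic.
\end{proof}

\subsection*{Proof of Theorem \ref{two}}
Put $M_2=H^2$ and $M_1=M\otimes H^{-2}$. Both are ample and globally generated, so the same is true of $M$. General $p\in H^0(M)^{\oplus r}$ and $x_1,\dots,x_{n-1}\in H^0(M^2)$ have no common zero, since $r+n-1>n$. They define a conical map $f_0$ in the class $[f_{M\oplus\cO}]$, which is special by Proposition \ref{classify}.

Proposition \ref{general} gives a holomorphic map $f_1$ in the class $[f_{M_1\oplus M_2}]$ which is not special. Both maps pull $\cO_Y(1)$ back to $M^2$. They are homotopic by Proposition \ref{homotopic}, and they lie in different components of $\Hol(X,Y)$ by Proposition \ref{constant}.\qed

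\subsection*{Proof of Theorem \ref{one}}
The first claim is Lemma \ref{plane} below. Let $d=2m\ge4$. As above, there is a conical map of degree $d$ with $M=\cO(m)$. Proposition \ref{general}, applied to $\cO(m-1)\oplus\cO(1)$, gives a map of degree $d$ which is not special. So $\Hol_d(\PP^2,\LG_r)$ is disconnected by Proposition \ref{constant}.\qed

\appendix
\section{Homotopy groups}\label{groups}
The calculations here are standard, and are included for completeness.

The quadric $Q^{2n-1}$ is the Grassmannian of oriented $2$-planes in $\R^{2n+1}$. The circle bundle of $\cO(-1)$ over it is the Stiefel manifold $V_2(\R^{2n+1})$. This has cells in dimensions $0,\ 2n-1,\ 2n$ and $4n-1$, with the $2n$-cell attached by a map of degree $2$. So for $n\ge2$ it is $(2n-2)$-connected, and its $\pi_{2n}$ is that of the Moore space $S^{2n-1}\cup_2e^{2n}$, namely $\Z/2$. This gives \eqref{pi} in case (Q).

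The Schubert cells of $\LG_r$ are indexed by strict partitions with parts $\le r$. Those outside $\LG_2$ have complex dimension $\ge3$. So for $r\ge2$ the inclusions
\begin{equation}\label{stable}
Q^3=\LG_2\ \subset\ \LG_r\ \subset\ \LG_\infty=Sp/U
\end{equation}
are $5$-connected. This gives \eqref{pi} in case (L).

\begin{Lem}\label{plane}
For $r\ge2$ the degree is a bijection $[\PP^2,\LG_r]\to2\Z$.
\end{Lem}

\begin{proof}
By \eqref{stable} we may replace $\LG_r$ by $Sp/U$. By Bott periodicity \cite{Bo} this is the infinite loop space $\Omega^6(\Z\times BO)$. Its homotopy groups $\pi_2,\pi_3,\pi_4$ are $\Z,\ \Z/2,\ \Z/2$. If $\beta$ generates the first, then $\beta\eta$ and $\beta\eta^2$ generate the other two, where $\eta$ is the Hopf map. The cell structure $\PP^2=S^2\cup_\eta e^4$ gives the exact sequence of abelian groups
\[
\pi_3\xrightarrow{\ \eta\ }\pi_4\To[\PP^2,Sp/U]\xrightarrow{\ \deg\ }\pi_2\xrightarrow{\ \eta\ }\pi_3.
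\]
The first arrow is onto and the last has kernel $2\Z$.
\end{proof}

\end{document}
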